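# A Quasi-Polynomial Upper Bound for the Pauli Fractional Coloring Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional coloring conjecture of King, Gosset, Kothari, and Babbush concerns the Pauli operators whose expectation in an $n$-qubit state has magnitude at least $\varepsilon$. In its polynomial form, it asks for a fractional coloring of these operators by commuting sets, of size $\mathrm{poly}(1/\varepsilon)$. The general bounds known to us are $2^n+1$ and $n^{O(1/\varepsilon^2)}$. We prove the bound $(2n)^{O(\log(2/\varepsilon))}$. At inverse-polynomial precision, this lowers the bound from exponential to quasi-polynomial. We do not obtain a bound independent of $n$.

## 1 Introduction

Commuting Pauli operators can be measured together by one Clifford circuit. The cost of estimating a family of Pauli operators with such measurements is therefore governed by the fractional chromatic number of its anticommutation graph [KGKB25, CGY24]. For the family of all $n$-qubit Pauli operators, this number is exponential in $n$.

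For a given state, only the operators with large expectation need to be measured, and Bell sampling identifies them [HKP21]. King, Gosset, Kothari, and Babbush [KGKB25] conjectured that the operators with expectation at least $\varepsilon$ in magnitude always have a fractional coloring of size $O(1/\varepsilon^2)$. They proved the bound $n^{O(1/\varepsilon^2)}$. When $\varepsilon\le n^{-1/2}$, this is weaker than the trivial bound $2^n+1$.

The conjecture is closely related to comparing the commutation index of a graph with its independence number [HO22, XSW24, ACKK25]. Xu, Schwonnek, and Winter [XSW24] showed that the two can differ. As we recall it, their example has since been amplified by lexicographic products to rule out the exponent $2$. This leaves the order of growth undecided:

> *How many commuting sets are needed to cover the Pauli operators that have large expectation in one state?*

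We show that a quasi-polynomial number always suffices.

### 1.1 Our Result

**Theorem 1.1** (Main upper bound, informal version of Theorem 4.10). *Suppose $\rho$ is an $n$-qubit state and $0<\varepsilon\le1$. Then the Pauli operators $P$ with $|\mathrm{tr}(\rho P)|\ge\varepsilon$ have a fractional coloring by commuting sets of size $(2/\varepsilon)^{O(\log 2n)}$.*

Relative to [KGKB25], the exponent of $n$ drops from $O(1/\varepsilon^2)$ to $O(\log(2/\varepsilon))$. To our knowledge, no subexponential bound was known for $\varepsilon=1/n$.

Corollary 4.11 gives two applications at the same cost. Every state has a classical description from which any Pauli expectation can be retrieved to accuracy $\varepsilon$. All Pauli expectations can also be learned with Clifford measurements on at most two copies at a time.

The theorem falls short of the polynomial conjecture by the factor $\log 2n$ in the exponent. We do not know whether this factor is necessary. Our absolute constants are very large, and the proof gives no efficient algorithm for finding the coloring.

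## 2 Technique Overview

Section 2.1 recalls the earlier coloring bound. Section 2.2 describes the method that we borrow from work on Marton's conjecture. Section 2.3 sketches our proof.

### 2.1 Summary of KGKB25

Pairwise anticommuting Pauli operators satisfy $\sum_i\mathrm{tr}(\rho P_i)^2\le1$. The anticommutation graph of the large operators thus has clique number at most $1/\varepsilon^2$. Its induced paths have $O(n)$ vertices, so a theorem of Gyárfás [G87] colors it with $n^{O(1/\varepsilon^2)}$ colors. The state enters only through the clique number.

### 2.2 Summary of SY26

Gowers, Green, Manners, and Tao [GGMT25] proved Marton's conjecture by an entropic argument, which Liao [L24] extended to abstract penalties. Song and Yue [SY26] improve the exponent using penalties $\tau$ with two-sided conditioning:
$$|\tau(X\mid L)-\tau(X)|\le\tfrac12\mathrm I[X:L].$$
Such a penalty permits passage to a posterior ensemble at a price equal to the information revealed.

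They seek inequalities valid for every cyclic law $A+B+C=0$, and prove them by self-improvement. The inequalities first hold with some finite constant. Applying them to conditional laws built from several copies then yields a strictly smaller constant. We use this scheme with a different penalty and a different cyclic inequality.

### 2.3 Summary of Our Upper Bound

**A cyclic estimate with a small entropy coefficient.** Let $\Phi_\lambda(X)$ be the least value of $\mathrm I[X:\Lambda]+\lambda\,\mathbb E\dim\Lambda$ over random affine subspaces $\Lambda$ containing $X$. Then $\Phi_\lambda-\frac12\mathrm H$ has two-sided conditioning. Theorem 4.5 shows that every cyclic law $A+B+X=0$ satisfies
$$\Phi_\lambda(X)\le C_1\big(\mathrm I[X:A]+\mathrm I[X:B]+\lambda\mathrm H[A]\big).\tag{1}$$
The constant $1+1/\lambda$ is trivial here. The content is that $C_1$ does not depend on $\lambda$.

**Two comparisons.** The first comparison makes the entropy term as small as we like, at the price of a factor $4$ in the information terms. It uses a quotient theorem of Cohen and Zakharov [CZ25]. The second reduces the information terms by a large factor and enlarges the entropy term by a bounded factor. It conditions on most variables of an optimal zero-sum tuple, in the spirit of correlation rounding [RT12]. Together they halve the right side of Eq. (1), and self-improvement applies.

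**Mixing.** Call a law $c$-spread if each affine subspace of codimension $k$ has probability at most $2^{-ck}$. Eq. (1) implies that a sum of $O(1/c)$ copies has a constant fraction of full collision entropy. Marton's conjecture raises this fraction to $3/4$. That last step uses a pigeonhole over dyadic scales, as in [BLR14].

**Halving the symplectic rank.** The fraction $3/4$ exceeds $1/2$, so mixing beats the Hilbert space dimension in a trace estimate. Consequently, a $c$-spread law on the large operators has symplectic rank $O(\log(1/\varepsilon)/c)$. Passing to a spread restriction, as in [ALWZ21], then halves the rank and retains a $\mathrm{poly}(\varepsilon)$ fraction of the mass. After $O(\log 2n)$ rounds we reach a commuting set.

Marton's conjecture was applied earlier to Pauli expectations in tolerant stabilizer testing [ABD24, BDH25]. Those works treat the characteristic distribution of the state, whereas a coloring must handle every distribution on the large operators.

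## 3 Preliminaries

Section 3.1 sets notation, and Section 3.2 states the coloring problem. Section 3.3 records the external theorems that we use. Section 3.4 defines the functionals in the proof.

### 3.1 Notation

Logarithms are to base $2$, and $G$ is a finite-dimensional vector space over $\mathbb F_2$. We write $\mathrm H$, $\mathrm I$, and $D_{\mathrm{KL}}$ for entropy, mutual information, and Kullback–Leibler divergence. The variable $\mathrm U_V$ is uniform on a subspace $V$.

A *label* for $X$ is a finite-valued variable $L$ jointly distributed with $X$. For a functional $F$ on laws, $F(X\mid L)$ is the average of $F(X\mid L=\ell)$ over $\ell$.

The sum of $t$ independent copies of $X$ is written $tX$. The collision entropy is $\mathrm H_2[X]:=-\log\sum_x\Pr(X=x)^2$. Thus
$$\Pr(2tX=0)=2^{-\mathrm H_2[tX]},$$
and $\mathrm H_2[tX]$ is nondecreasing in $t$ and at most $\dim G$. The total correlation of a tuple is
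$$\mathrm T[X_1,\dots,X_k]:=\sum_{i=1}^k\mathrm H[X_i]-\mathrm H[X_1,\dots,X_k].$$

### 3.2 The coloring problem

Index the Hermitian Pauli operators $W_x$ by $x\in\mathbb F_2^{2n}$, with symplectic form $[\cdot,\cdot]$. The product $W_xW_y$ equals $W_{x+y}$ up to a phase, and $W_xW_y=(-1)^{[x,y]}W_yW_x$. A set of indices is *commuting* if the form vanishes on all its pairs.

For a subspace $V$, let $\mathrm{Rad}(V):=V\cap V^\perp$ and $\mathrm{rk}(V):=\dim V-\dim\mathrm{Rad}(V)$. We use the standard normal form. After conjugation by a Clifford unitary, each $W_v$ with $v\in V$ equals $\pm W\otimes Z$. Here $W$ is a Pauli operator on the first $\mathrm{rk}(V)/2$ qubits, and $Z$ is a diagonal Pauli operator on the others. The factor $W$ is the identity exactly when $v\in\mathrm{Rad}(V)$.

**Definition 3.1** (Fractional coloring of the large operators). For a state $\rho$, let
$$\mathcal P_\varepsilon(\rho):=\{x:|\mathrm{tr}(\rho W_x)|\ge\varepsilon\}.$$
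A fractional coloring of size $\chi$ is a random commuting set that contains each element of $\mathcal P_\varepsilon(\rho)$ with probability at least $1/\chi$.

By the minimax theorem, such a coloring exists if every law on $\mathcal P_\varepsilon(\rho)$ gives mass at least $1/\chi$ to some commuting set.

### 3.3 Entropic tools

For independent $X,Y$, let $\mathrm d[X;Y]:=\mathrm H[X+Y]-\frac12\mathrm H[X]-\frac12\mathrm H[Y]$. We need the entropic form of Marton's conjecture and the entropic Balog–Szemerédi–Gowers lemma.

**Lemma 3.2** ([GGMT25, Theorem 1.8 and Lemma A.2]).

1. *For any laws $X,Y$ on $G$, some subspace $V$ satisfies $\mathrm d[X;\mathrm U_V]+\mathrm d[Y;\mathrm U_V]\le11\,\mathrm d[X;Y]$.*
2. *Suppose $A,B$ are jointly distributed on $G$ and $S=A+B$. Then*
$$\mathbb E_{z\sim S}\,\mathrm d[A\mid S=z;\,B\mid S=z]\le3\mathrm I[A:B]+2\mathrm H[S]-\mathrm H[A]-\mathrm H[B].$$

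The next result is due to Cohen and Zakharov [CZ25, Theorem 1.2]. By Park [P26, Theorem 1.1], one may take $K(\gamma)=2^{320(1+\gamma)/\gamma}$.

**Lemma 3.3** (Entropy quotient). *For every $\gamma>0$ there is $K(\gamma)$ with the following property. Suppose $Z_1,Z_2$ are independent copies of a $G$-valued variable $Z$. Then there is a subspace $V$, with quotient map $\pi$, such that*
$$\dim V\le K(\gamma)\mathrm H[Z],\qquad\mathrm H[\pi Z_1\mid\pi Z_1+\pi Z_2]\le\gamma\mathrm H[Z].$$

### 3.4 Covers, cyclic laws, and relations

The first two definitions give the two sides of Eq. (1).

**Definition 3.4** (Cover penalty). A *cover* of $X$ is a random affine subspace $\Lambda$, jointly distributed with $X$, such that $X\in\Lambda$ almost surely. For $\lambda>0$, let $\Phi_\lambda(X)$ be the minimum of $\mathrm I[X:\Lambda]+\lambda\,\mathbb E\dim\Lambda$ over all covers.

**Definition 3.5** (Cyclic budget). For a joint law with $A+B+X=0$, let $s:=\mathrm I[X:A]+\mathrm I[X:B]$. Let $\Psi_\lambda(X)$ be the minimum of $s+\lambda\mathrm H[A]$ over all such joint laws with the given law of $X$.

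Zero-sum tuples supply new cyclic laws.

**Definition 3.6** (Relation). A *relation* of length $2k$ for $X$ is a tuple $(X_1,\dots,X_{2k})$ with sum zero in which every entry has the law of $X$. Let $E(k)$ be the least total correlation of such a tuple. For a given relation, set
$$S_j:=X_1+\dots+X_j,\qquad L_j:=(X_{j+1},\dots,X_{2k}),$$
$$r_j:=\mathrm I[X_j:L_j],\qquad R_j:=r_1+\dots+r_j.$$

The minima in these three definitions exist by compactness.

**Definition 3.7** (Spread law). A law on $G$ is *$c$-spread* if it gives mass at most $2^{-c(\dim G-\dim\Lambda)}$ to every affine subspace $\Lambda$.

Spreadness is preserved by taking quotients and by adding an independent variable.

## 4 Proof of the Upper Bound

Section 4.1 gives the basic rules for covers and relations. Section 4.2 proves the cyclic estimate, and Section 4.3 derives mixing. Section 4.4 proves Theorem 4.10, and Section 4.5 gives its applications.

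### 4.1 Rules for covers and relations

The first assertion below says that $\Phi_\lambda-\frac12\mathrm H$ has two-sided conditioning.

**Lemma 4.1** (Cover rules).

1. *Every label $L$ satisfies $0\le\Phi_\lambda(X)-\Phi_\lambda(X\mid L)\le\mathrm I[X:L]$.*
2. *If $\pi$ is the quotient map by $V$, then $\Phi_\lambda(X)\le\Phi_\lambda(\pi X)+\lambda\dim V$.*
3. *Suppose $\mu$ is $c$-spread on $G$ and $\Lambda$ covers $X$. Then*
$$c(\dim G-\mathbb E\dim\Lambda)\le D_{\mathrm{KL}}(X\,\|\,\mu)+\mathrm I[X:\Lambda].$$

*Proof.* Take an optimal cover of $X$ that is independent of $L$ given $X$. Then $\mathrm I[X:\Lambda\mid L]\le\mathrm I[X:\Lambda]$, which gives the lower bound in the first assertion. For the upper bound, choose an optimal cover at each value of $L$ and use $\mathrm I[X:\Lambda]\le\mathrm I[X:L]+\mathrm I[X:\Lambda\mid L]$.

For the second assertion, take an optimal cover of $\pi X$ that is independent of $X$ given $\pi X$, and pull it back to $G$.

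The right side of the third assertion equals the average divergence from $\mu$ of the conditional law of $X$ given $\Lambda$. That law is supported on $\Lambda$. Its divergence is therefore at least $-\log\mu(\Lambda)\ge c(\dim G-\dim\Lambda)$. ∎

Any tuple can be closed to a relation at the price of the entropy of its sum.

**Lemma 4.2** (Relation rules).

1. *We have $E(k+l)\le E(k)+E(l)$.*
2. *If each of $X_1,\dots,X_k$ has the law of $X$, then $E(k)\le2\mathrm T[X_1,\dots,X_k]+\mathrm H[X_1+\dots+X_k]$.*
3. *If $A+B+X=0$ and $k$ is even, then $E(k)\le ks+2\mathrm H[A]$.*
4. *Every relation satisfies $\mathrm T[X_1,\dots,X_{2k}]=R_j+\mathrm T[L_j]$ and $\mathrm H[S_j]\le R_j$.*

*Proof.* For the first assertion, concatenate independent relations.

For the second, take two copies of the tuple that are conditionally independent given their common sum. They form a relation with joint entropy $2\mathrm H[X_1,\dots,X_k]-\mathrm H[X_1+\dots+X_k]$.

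For the third, build a Markov chain $Z_0,\dots,Z_k$ in which $(Z_{i-1},Z_i)$ has the law of $(A,B)$ for odd $i$ and of $(B,A)$ for even $i$. Set $X_i:=Z_{i-1}+Z_i$. Then
$$\mathrm H[X_1,\dots,X_k]\ge\mathrm H[X_1,\dots,X_k\mid Z_0]=\tfrac k2\big(\mathrm H[X\mid A]+\mathrm H[X\mid B]\big).$$
Hence $\mathrm T[X_1,\dots,X_k]\le ks/2$. The sum $Z_0+Z_k$ has entropy at most $2\mathrm H[A]$, so the second assertion applies.

For the fourth, the chain rule gives $\mathrm H[X_1,\dots,X_j\mid L_j]=j\mathrm H[X]-R_j$, which proves the identity. The sum $S_j$ is a function of $(X_1,\dots,X_j)$ and also a function of $L_j$. Therefore $\mathrm H[S_j]\le\mathrm I[X_1,\dots,X_j:L_j]\le R_j$. ∎

### 4.2 Two comparisons and self-improvement

In the first comparison we would like the quotient to depend on $X$. We let it depend on a resampled copy of $X$, which reveals little information.

**Lemma 4.3** (Reducing the entropy term). *Suppose $\lambda,\gamma>0$, and set $\psi:=\Psi_\lambda(X)$. There are a label $L$ and a subspace $V$ determined by $L$, with quotient map $\pi$, such that*
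$$\mathrm I[X:L]\le2\psi,\qquad\lambda\,\mathbb E\dim V\le K(\gamma)\psi,\qquad\Psi_{\lambda/\gamma}(\pi X\mid L)\le4\psi.$$

*Proof.* Fix a cyclic law attaining $\psi$. For each $x$, let $V_x$ be given by Lemma 3.3 for the law of $A$ conditional on $X=x$.

Take conditionally independent copies $(A_1,B_1),(A_2,B_2)$ of $(A,B)$ given $X$. Note that $A_1+A_2=B_1+B_2$. Sample $X'$ from the conditional law of $X$ given $(A_1,A_2)$, independently of all other variables given that pair. Then $(X',A_1,A_2)$ has the law of $(X,A_1,A_2)$. Define
$$L:=(X',A_1+A_2),\qquad V:=V_{X'}.$$

The equality of laws and Lemma 3.3 give $\mathbb E\dim V\le K(\gamma)\mathrm H[A]$ and
$$\mathrm H[\pi A_1\mid L]\le\mathrm H[\pi A_1\mid X',\pi A_1+\pi A_2]\le\gamma\mathrm H[A].\tag{2}$$

Next,
$$\mathrm I[X:L,A_1]=\mathrm I[X:X',A_1,A_2]=\mathrm I[X:A_1,A_2]\le2\mathrm I[X:A].\tag{3}$$
The first step is a change of variables. The second uses the construction of $X'$. The third uses conditional independence given $X$. In particular, $\mathrm I[X:L]\le2\psi$.

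On the other side,
$$\mathrm I[X:L,B_1]\le\mathrm I[X:B_1,B_2]+\mathrm I[X,B_1,B_2:X']\le2\mathrm I[X:B]+2\mathrm I[X:A].\tag{4}$$
The first step is the chain rule, since $(L,B_1)$ is equivalent to $(X',B_1,B_2)$. For the second step, $(X,B_1,B_2)$ determines $(A_1,A_2)$, so the last mutual information equals $\mathrm I[A_1,A_2:X']=\mathrm I[A_1,A_2:X]$.

At each value of $L$, the map $\pi$ is fixed and $\pi A_1+\pi B_1+\pi X=0$. By data processing and Eqs. (3) and (4), the two information terms of this cyclic law have average sum at most $4s$. Eq. (2) now gives $\Psi_{\lambda/\gamma}(\pi X\mid L)\le4s+\lambda\mathrm H[A]\le4\psi$. ∎

The second comparison works at a length where $E$ is nearly linear. Fix
$$J:=96,\qquad M:=2^J,\qquad K_0:=48M2^M.$$

**Lemma 4.4** (Reducing the information terms). *Suppose $0<\kappa\le1$, and set $\psi:=\Psi_\kappa(X)$. There is a label $L$ such that*
$$\mathrm I[X:L]\le3\psi,\qquad\Psi_{\kappa/K_0}(X\mid L)\le\psi/8.$$

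*Proof.* Choose an even integer $t$ with $2/\kappa\le t\le4/\kappa$. Lemma 4.2(3) gives $E(k)\le k\psi$ for every even $k\ge t$.

Set $N_i:=2^iMt$. The $M$ differences $E(N_i)/N_i-E(N_{i+1})/N_{i+1}$, for $0\le i<M$, sum to at most $\psi$. Hence some $N=N_i$ with $i<M$ satisfies
$$2E(N)-E(2N)\le2N\psi/M.\tag{5}$$

Take a relation of length $2N$ attaining $E(N)$. Randomly permuting its entries cannot decrease its joint entropy, so we may assume that it is exchangeable. Then $r_j$ is nonincreasing in $j$.

Apply Lemma 4.2(2) to the tuple $L_j$, whose sum is $S_j$. By Lemma 4.2(4),
$$E(2N-j)\le2(E(N)-R_j)+R_j.$$
For $j_0:=N/M$, which is even and at least $t$, it follows that
$$R_{j_0}\le2E(N)-E(2N-j_0)\le2E(N)-E(2N)+E(j_0)\le3j_0\psi.$$
The first step rearranges the preceding bound. The second is subadditivity. The third uses Eq. (5) and $E(j_0)\le j_0\psi$.

By monotonicity, $r_j\le3\psi$ and $R_j\le3j\psi$ for all $j\ge j_0$. A second pigeonhole gives $j\in\{j_0,2j_0,\dots,2^{J-1}j_0\}$ with
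$$r_j-r_{2j}\le3\psi/J.\tag{6}$$
This index satisfies $j\le N/2\le M2^M/\kappa$.

Identify $X$ with $X_j$, and set $L:=L_{2j}$. Exchangeability gives $\mathrm I[X_j:L]=r_{2j}\le3\psi$. Consider the cyclic law $S_{j-1}+S_j+X_j=0$ conditional on $L$.

Given $L$, the sum $S_j$ is a function of $X_{j+1},\dots,X_{2j}$. Therefore
$$\mathrm I[X_j:S_j\mid L]\le\mathrm I[X_j:X_{j+1},\dots,X_{2j}\mid L]=r_j-r_{2j}.$$
The sum $S_{j-1}$ is a function of $j-1$ other entries outside $L$. By exchangeability, the same bound holds for $\mathrm I[X_j:S_{j-1}\mid L]$. Finally, $\mathrm H[S_{j-1}\mid L]\le R_j\le3j\psi$.

Combining these bounds with Eq. (6), we obtain
$$\Psi_{\kappa/K_0}(X\mid L)\le\frac{6\psi}{J}+\frac{3M2^M\psi}{K_0}=\frac\psi8.\qquad∎$$

We now run the self-improvement argument.

**Theorem 4.5** (Cyclic estimate). *There is an absolute constant $C_1\ge1$ such that $\Phi_\lambda(X)\le C_1\Psi_\lambda(X)$ for every $G$, every law $X$ on $G$, and every $\lambda>0$.*

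*Proof.* Fix $\lambda$, and let $C_*$ be the least constant valid for all $G$ and $X$. Every cyclic law satisfies
$$\Phi_\lambda(X)\le\mathrm H[X]\le\mathrm I[X:A]+\mathrm H[B]\le s+\mathrm H[A].$$
The first step covers $X$ by points. The second uses $\mathrm H[X\mid A]=\mathrm H[B\mid A]$. The third uses $\mathrm H[B\mid X]=\mathrm H[A\mid X]$.

Thus $C_*\le\max\{1,1/\lambda\}$. This shows that $C_*$ is finite and settles the case $\lambda>1/K_0$.

Suppose $\lambda\le1/K_0$. Set $\gamma:=1/K_0$, $\kappa:=K_0\lambda$, and $\psi:=\Psi_\lambda(X)$. Obtain $L$ and $\pi$ from Lemma 4.3, so that $\Psi_\kappa(\pi X\mid L)\le4\psi$. At each value of $L$, apply Lemma 4.4 to the conditional law of $\pi X$ to obtain a further label $L'$. Then
$$\begin{aligned}
\Phi_\lambda(X)&\le(2+K(\gamma))\psi+\Phi_\lambda(\pi X\mid L)\\
&\le(14+K(\gamma))\psi+\Phi_\lambda(\pi X\mid L,L')\\
&\le(14+K(\gamma))\psi+C_*\Psi_\lambda(\pi X\mid L,L')\\
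&\le(14+K(\gamma)+C_*/2)\psi.
\end{aligned}$$
The first step uses Lemma 4.1(1), Lemma 4.1(2), and Lemma 4.3. The second uses Lemma 4.1(1) and $\mathrm I[\pi X:L'\mid L]\le12\psi$. The third applies the definition of $C_*$ to each conditional law. The last uses Lemma 4.4.

Hence $C_*\le14+K(\gamma)+C_*/2$. Since $C_*$ is finite, $C_*\le28+2K(1/K_0)$, independently of $\lambda$. ∎

### 4.3 Mixing of spread laws

The cyclic estimate brings any spread law to a fixed level of spreadness. Set $c_0:=1/(4C_1)$.

**Lemma 4.6** (Constant spreadness). *Suppose $0<c\le1$ and $X$ is $c$-spread on $G$. Set $t:=\lceil1/c\rceil$. Then $tX$ is $c_0$-spread.*

*Proof.* Let $\mu$ be the law of $X$, and set $e:=\mathrm H_2[tX]$. Condition $2t$ independent copies of $X$ on having sum zero. The result is an exchangeable relation $(X_1,\dots,X_{2t})$ for some marginal law $\widetilde X$, and its divergence from $\mu^{\otimes2t}$ is $e$. Writing $T$ for its total correlation and $D:=D_{\mathrm{KL}}(\widetilde X\,\|\,\mu)$, we have
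$$e=T+2tD.$$

Each of the sums $\sum_jr_j$ and $\sum_j\mathrm I[X_j:X_1,\dots,X_{j-1}]$ equals $T$. By averaging and data processing, some $j$ satisfies
$$\mathrm I[X_j:S_{j-1}]+\mathrm I[X_j:S_j]\le T/t.$$
Also $\mathrm H[S_{j-1}]\le T$ by Lemma 4.2(4). Thus $\Psi_c(\widetilde X)\le2cT$, and
$$c\dim G\le D+\Phi_c(\widetilde X)\le D+2C_1cT\le2C_1ce.$$
The first step is Lemma 4.1(3) for an optimal cover. The second is Theorem 4.5. The third uses $2C_1c\cdot2t\ge1$.

We conclude that $\mathrm H_2[tX]\ge\dim G/(2C_1)$. The same conclusion holds in every quotient $G/V$, since the image of $X$ is $c$-spread. Every atom of a law has mass at most the square root of its collision probability. Hence each coset of $V$ has probability at most $2^{-\dim(G/V)/(4C_1)}$ under $tX$. ∎

At this level of spreadness, the collision entropy can stall only near its maximum.

**Lemma 4.7** (Stalling). *Suppose $Y$ is $c_0$-spread on $G$, and set $\delta:=\mathrm H_2[2Y]-\mathrm H_2[Y]$. Then $\mathrm H_2[2Y]\ge\dim G-89\delta/c_0$.*

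*Proof.* Let $\nu$ be the law of $Y$. Condition four independent copies of $Y$ on having sum zero, and call the result $(A,B,A',B')$. Set
$$S:=A+B,\qquad D:=D_{\mathrm{KL}}(A\,\|\,\nu),\qquad I:=\mathrm I[A:B].$$

Given $S$, the pairs $(A,B)$ and $(A',B')$ are independent and identically distributed. The quadruple therefore has entropy $4\mathrm H[A]-2I-\mathrm H[S]$. Computing its divergence from $\nu^{\otimes4}$ gives
$$\mathrm H_2[2Y]=4D+2I+\mathrm H[S].\tag{7}$$

Let $p$ be the law of $A$. Jensen's inequality applied to $\sum_y\nu(y)^2\ge\mathbb E[\nu(A)^2/p(A)]$ gives $\mathrm H_2[Y]\le2D+\mathrm H[A]$. Also $\mathrm I[A:S]=\mathrm H[S]-\mathrm H[A]+I$. Subtracting from Eq. (7), we get
$$\delta\ge2D+I+\mathrm I[A:S],\qquad\mathrm H[A]\le\mathrm H[S]+I\le\mathrm H_2[2Y].\tag{8}$$

The right side of Lemma 3.2(2) equals $I+2\mathrm I[A:S]\le2\delta$. By Lemma 3.2(1), there are subspaces $V_z$ such that
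$$\mathbb E_{z\sim S}\,\mathrm d[A\mid S=z;\mathrm U_{V_z}]\le22\delta.$$

For any $Z$ and $V$, we have
$$2\mathrm d[Z;\mathrm U_V]=\big(\mathrm H[Z+\mathrm U_V]-\mathrm H[Z]\big)+\mathrm H[Z\bmod V].$$
Both terms are nonnegative, and $\dim V\le\mathrm H[Z+\mathrm U_V]$. Therefore
$$\mathrm H[A\bmod V_S\mid S]\le44\delta,\qquad\mathbb E\dim V_S\le\mathrm H[A]+44\delta.$$

The affine subspace $\Lambda:=A+V_S$ covers $A$, and $\mathrm I[A:\Lambda]\le\mathrm I[A:S]+44\delta$. Lemma 4.1(3) and Eq. (8) give
$$c_0\big(\dim G-\mathrm H_2[2Y]-44\delta\big)\le D+\mathrm I[A:S]+44\delta\le45\delta.$$
Since $c_0\le1$, the assertion follows. ∎

A bounded number of further doublings completes the mixing argument.

**Lemma 4.8** (Mixing). *There is an absolute constant $K_1\ge1$ with the following property. Suppose $0<c\le1$ and $X$ is $c$-spread on $G$. Then some positive integer $t\le K_1/c$ satisfies*
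$$\Pr(2tX=0)\le2^{-\frac34\dim G}.$$

*Proof.* Set $t_0:=\lceil1/c\rceil$ and $J':=\lceil356/c_0\rceil$. By Lemma 4.6, every $Y_i:=2^it_0X$ is $c_0$-spread.

The numbers $\mathrm H_2[Y_i]$ lie in $[0,\dim G]$. Hence some $i<J'$ satisfies $\mathrm H_2[Y_{i+1}]-\mathrm H_2[Y_i]\le\dim G/J'$. Lemma 4.7 gives $\mathrm H_2[Y_{i+1}]\ge\frac34\dim G$. Take $t:=2^{i+1}t_0$ and $K_1:=2^{J'+1}$. ∎

### 4.4 From mixing to commuting sets

The next lemma is the only place where the state is used. Set $K_2:=8K_1$.

**Lemma 4.9** (Spread laws have small rank). *Suppose $X$ takes values in $\mathcal P_\varepsilon(\rho)\cap(x_0+V)$. Suppose the image of $X+x_0$ in $V/\mathrm{Rad}(V)$ is $c$-spread, where $0<c\le1$. Then*
$$\mathrm{rk}(V)\le K_2\log(1/\varepsilon)/c.$$

*Proof.* Set $r:=\mathrm{rk}(V)$. Let $\sigma(x)$ be the sign of $\mathrm{tr}(\rho W_x)$, and define the Hermitian operator
$$\mathcal A:=\mathbb E[\sigma(X)W_X].$$
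Then $\|\mathcal A\|\ge\mathrm{tr}(\rho\mathcal A)\ge\varepsilon$.

The sum of two values of $X$ lies in $V$, so $\mathcal A^2$ is a linear combination of the $W_v$ with $v\in V$. In the normal form of Section 3.2, $\mathcal A^2$ is block diagonal. Its blocks $\mathcal M_z$ are positive semidefinite matrices of order $2^{r/2}$.

Take $t\le K_1/c$ from Lemma 4.8 for the image of $X+x_0$ in $V/\mathrm{Rad}(V)$. For independent copies $X_1,\dots,X_{2t}$, the operator $\mathcal A^{2t}$ is the expectation of a phase times $W_{X_1+\dots+X_{2t}}$. Each block of $W_v$ has trace zero if $v\in V\setminus\mathrm{Rad}(V)$, and trace of modulus $2^{r/2}$ if $v\in\mathrm{Rad}(V)$. Thus
$$\varepsilon^{2t}\le\max_z\mathrm{tr}(\mathcal M_z^t)\le2^{r/2}\Pr\big(X_1+\dots+X_{2t}\in\mathrm{Rad}(V)\big)\le2^{-r/4}.$$
The first step uses positivity of the blocks. The second is the triangle inequality. The third is Lemma 4.8, since the $2t$ copies of $x_0$ cancel.

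Taking logarithms gives $r\le8t\log(1/\varepsilon)$. ∎

Repeated passage to a spread restriction now produces a commuting set.

**Theorem 4.10** (Main upper bound, formal version of Theorem 1.1). *Suppose $\rho$ is an $n$-qubit state and $0<\varepsilon\le1$. Set $b:=\log(2/\varepsilon)$ and $\ell:=\log(2+n/b)$. Then $\mathcal P_\varepsilon(\rho)$ has a fractional coloring of size at most $(2/\varepsilon)^{6K_2\ell}$.*

*Proof.* Fix a law $\mu$ on $\mathcal P_\varepsilon(\rho)$. By the minimax theorem, it suffices to find a commuting set of mass at least $2^{-6K_2b\ell}$.

We maintain an affine subspace $\Lambda=x+V$ of positive mass, starting from $\mathbb F_2^{2n}$. Suppose $r:=\mathrm{rk}(V)>2K_2b$, and set $c:=2K_2b/r<1$. Among the affine subspaces $\Lambda'=x'+V'\subseteq\Lambda$ with $\mathrm{Rad}(V)\subseteq V'$, choose one maximizing
$$\mu(\Lambda')\,2^{-c\dim\Lambda'}.$$
Its codimension in $\Lambda$ is at most $r$. Comparison with $\Lambda$ gives
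$$\mu(\Lambda')\ge2^{-cr}\mu(\Lambda)=2^{-2K_2b}\mu(\Lambda).\tag{9}$$

Let $X$ have law $\mu$ conditioned on $\Lambda'$. Since $\mathrm{Rad}(V)\subseteq\mathrm{Rad}(V')$, every affine subspace of $V'/\mathrm{Rad}(V')$ pulls back, after translation by $x'$, to a competitor in the maximization. Hence the image of $X+x'$ in $V'/\mathrm{Rad}(V')$ is $c$-spread. Lemma 4.9 gives
$$\mathrm{rk}(V')\le K_2b/c=r/2.$$
Replace $\Lambda$ by $\Lambda'$ and repeat.

The initial rank is $2n$, so after at most $2\ell$ rounds we have $\mathrm{rk}(V)\le2K_2b$. By Eq. (9), the final affine subspace has mass at least $2^{-4K_2b\ell}$.

The space $V$ contains a commuting subspace $U$ of codimension $\mathrm{rk}(V)/2\le K_2b$. Some coset $y+U\subseteq\Lambda$ therefore has mass at least $2^{-4K_2b\ell-K_2b}$.

For $u,u'\in U$, we have $[y+u,y+u']=[y,u]+[y,u']$. Splitting the coset according to the value of $[y,u]$ gives two commuting sets. One of them has mass at least
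$$2^{-4K_2b\ell-K_2b-1}\ge2^{-6K_2b\ell}.\qquad∎$$

### 4.5 Consequences for shadow tomography

The first two applications follow the framework of [KGKB25], with Theorem 4.10 supplying the coloring. The third compares the commutation index with the independence number.

**Corollary 4.11.** *There is an absolute constant $C$ such that the following hold for every $n$-qubit state $\rho$ and $0<\varepsilon\le1$, with $Q:=(2/\varepsilon)^{C\log2n}$.*

1. *There is a string of at most $Q$ bits from which any $\mathrm{tr}(\rho W_x)$ can be computed to accuracy $\varepsilon$ in time $O(Q)$.*
2. *With probability at least $2/3$, all $\mathrm{tr}(\rho W_x)$ can be estimated to accuracy $\varepsilon$ from $Q$ copies of $\rho$, using Clifford measurements on at most two copies at a time.*
3. *If a law $\mu$ on $\mathbb F_2^{2n}$ satisfies $\mathbb E_{x\sim\mu}\mathrm{tr}(\rho W_x)^2\ge\varepsilon$, then some commuting set has $\mu$-mass at least $1/Q$.*

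*Proof.* Let $\chi$ be the bound in Theorem 4.10. Draw $\lceil2n\chi\rceil$ independent sets from the coloring. Each element of $\mathcal P_\varepsilon(\rho)$ is missed with probability at most $e^{-2n}<4^{-n}$. Hence some choice covers $\mathcal P_\varepsilon(\rho)$. Extend each set to a maximal commuting subspace.

For the first assertion, store a basis of each subspace and $O(n/\varepsilon^2)$ outcomes of measuring $\rho$ in that basis. By Hoeffding's inequality and a union bound, the outcomes can be chosen so that all empirical means are accurate to $\varepsilon$. On input $x$, return its empirical mean in a stored subspace containing $x$. If there is no such subspace, return $0$.

For the second assertion, Bell measurements on $O(n/\varepsilon^4)$ pairs of copies estimate all $|\mathrm{tr}(\rho W_x)|$ to accuracy $\varepsilon/4$ with high probability [HKP21]. Thresholding at $3\varepsilon/4$ gives a set between $\mathcal P_\varepsilon(\rho)$ and $\mathcal P_{\varepsilon/2}(\rho)$. Find a smallest cover of this set by commuting subspaces through exhaustive search. Then measure as in the first assertion.

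For the third assertion, $\mu$ gives mass at least $\varepsilon/2$ to $\mathcal P_{\sqrt{\varepsilon/2}}(\rho)$. Apply Theorem 4.10 to this set.

In all three cases, factors polynomial in $n$ and $1/\varepsilon$ are absorbed by enlarging $C$. ∎

## GenAI Usage Disclosure

An AI system developed the proofs and wrote this manuscript.
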